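\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}

\title{A short proof of concentration for the infinitesimal model\\ in the regime of small variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We consider a sexual population under selection and competition, in which inheritance follows Fisher's infinitesimal model with a segregational variance of order $\e^2$. Guerand, Hillairet and Mirrahimi proved that its trait distribution stays within Wasserstein distance $O(\e^{1-\delta})$ of a Gaussian carried by the gradient flow of the mortality rate, and they identified the limit of the population size. Their proof combines moment estimates with a contraction inequality from optimal transport. We give a short proof from four scalar differential inequalities, with no contraction argument and no analysis of the evolution of the Wasserstein distance. It gives the rate $O(\e)$, uniformly in time.
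\end{abstract}

\medskip

\noindent {\em 2020 M.S.C. :} 35B40, 35Q92, 92D15, 47G20.

\section{Introduction}

\subsection{Model and question}

This article concerns the limit $\e\to0$ in
\begin{equation}\label{eq:n}
\begin{cases}
\e^2\partial_t n_\e=rT_\e[n_\e]-\big(m+\kappa\rho_\e(t)\big)n_\e,\\
\rho_\e(t)=\int_\R n_\e(t,y)\,dy,\\
n_\e(0,x)=n_{\e,0}(x),
\end{cases}
\end{equation}
where $r,\kappa>0$ and
\[
T_\e[n](x)=\frac{1}{\int_\R n}\iint_{\R^2}\Gamma_\e\Big(x-\frac{y+y'}2\Big)n(y)n(y')\,dy\,dy',
\qquad
\Gamma_\e(x)=\frac{e^{-x^2/\e^2}}{\e\sqrt\pi}.
\]
Here $n_\e(t,x)$ is the density of individuals with trait $x$. They die at rate $m(x)$ through selection and at rate $\kappa\rho_\e$ through competition. The operator $T_\e$ is Fisher's infinitesimal model \cite{F,BEV}: a child receives the average trait of its two parents, plus a Gaussian noise of variance $\e^2/2$.

Guerand, Hillairet and Mirrahimi \cite{GHM} showed that a population which is initially concentrated near a suitable local minimum of $m$ remains concentrated, and that its mean trait follows the equation $\dot z=-m'(z)$. Our aim is to give a simpler proof of their main theorem.

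\subsection{Assumptions and notations}

The assumptions are those of \cite{GHM}, slightly relaxed. The function $m\in C^2(\R)$ satisfies, for some $L,A_0,A_m>0$ and some integer $p\ge1$:
\begin{itemize}
\item[(H0)] $m\ge0$ on $\R$,
\item[(H1)] $m'(0)=0$ and $m''\ge A_0$ on $(-L,L)$,
\item[(H2)] $\max_{[-L,L]}m<r$,
\item[(H3)] $|m''(x)|\le A_m(1+|x|^p)$ on $\R$.
\end{itemize}
By (H2) we can fix an even integer $N$ such that
\begin{equation}\label{eq:N}
N\ge p+4,\qquad \eta:=r(1-2^{1-N})-\max_{[-L,L]}m>0.
\end{equation}
Every exponent $2k_0$ allowed in \cite{GHM} is such an $N$.

As in \cite{GHM}, the results are about a given global solution with enough moments. Precisely, $n_\e\in C([0,\infty);L^1(\R))$ is nonnegative, $\rho_\e>0$, and the absolute moment of order $N+p+3$ is bounded on bounded time intervals. By interpolation, $n_\e$ is then continuous in $L^1((1+|x|)^{N+p+2}dx)$. Since $m(x)\le C(1+|x|)^{p+2}$, the right-hand side of \eqref{eq:n} is continuous in $L^1((1+|x|)^Ndx)$. Hence the moments of order at most $N$ are $C^1$ in time and can be differentiated under the integral sign.

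Set $q_\e=n_\e/\rho_\e$ and $I(t)=\int_\R m(x)q_\e(t,x)\,dx$. Then \eqref{eq:n} splits into
\begin{align}
\e^2\partial_tq_\e&=r\big(T_\e[q_\e]-q_\e\big)-(m-I)q_\e,\label{eq:q}\\
\e^2\dot\rho_\e&=\rho_\e\,(r-I-\kappa\rho_\e).\label{eq:rho}
\end{align}
For each $t$, let $X$ be a random variable with density $q_\e(t,\cdot)$, and put
\[
M=\E X,\qquad Y=\frac{X-M}{\e},\qquad v=\E Y^2,\qquad \mu=1+\E Y^N .
\]
The dependence of these quantities on $\e$ is left implicit. The initial data satisfy, with $C_1$ independent of $\e$,
\begin{equation}\tag{H4}
M(0)\in(-L,L),\qquad \int_\R\big(x-M(0)\big)^Nq_\e(0,x)\,dx\le C_1\e^N,
\end{equation}
so that $\mu(0)\le1+C_1$. For the population size we also need, with $x_0,\rho_m,\rho_M$ independent of $\e$,
\begin{gather}
M(0)=x_0+O(\e),\qquad x_0\in(-L,L),\tag{H5}\\
0<\rho_m\le\rho_\e(0)\le\rho_M.\tag{H6}
\end{gather}

By (H1), $|z|$ is nonincreasing along any solution of
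\begin{equation}\label{eq:z}
\dot z=-m'(z),\qquad z(0)\in(-L,L),
\end{equation}
so such a solution stays in $(-L,L)$. We write $\bar Z_\e$ and $\bar Z$ for the solutions starting from $M(0)$ and from $x_0$, and we define
\[
g_\e(t,x)=\frac1{\sqrt{2\pi}\,\e}\exp\Big(-\frac{(x-\bar Z_\e(t))^2}{2\e^2}\Big),
\qquad
\rho(t)=\frac{r-m(\bar Z(t))}{\kappa}.
\]
The Wasserstein distance $W_1$ between two probability laws is the infimum of $\E|U-V|$ over all pairs $(U,V)$ having these laws as marginals. The space $\mathcal M^1(\R)$ of finite nonnegative measures carries the weak topology, metrized by testing against bounded Lipschitz functions.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume (H0)--(H4).\\
(i) There is a constant $K$ such that, for all small $\e$,
\begin{equation}\label{eq:W}
\sup_{t\ge0}W_1\big(q_\e(t,\cdot),g_\e(t,\cdot)\big)\le K\e .
\end{equation}
(ii) Assume also (H5)--(H6). There are $K_\rho,c>0$ such that, for all small $\e$ and all $t\ge0$,
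\begin{equation}\label{eq:size}
|\rho_\e(t)-\rho(t)|\le K_\rho\big(\e+e^{-ct/\e^2}\big).
\end{equation}
In particular, given $\beta\in(1,2)$, we have $|\rho_\e-\rho|\le2K_\rho\e$ on $[\e^\beta,\infty)$ for all small $\e$. Moreover, $n_\e$ converges to $\rho(t)\delta_{\bar Z(t)}$ in $C((0,\infty);\mathcal M^1(\R))$, uniformly on $[t_0,\infty)$ for every $t_0>0$.
\end{theorem}

This contains the main theorem of \cite{GHM} (Theorem 2 in the arXiv version of September 2023, to which we refer throughout). There, for any $\delta\in(0,1)$, the bound in (i) is
\[
K\big(W_1(q_\e(0,\cdot),g_\e(0,\cdot))+\e^{1-\delta}\big),
\]
and the bound on $|\rho_\e-\rho|$ on $[\e^\beta,\infty)$ is $K_\rho\e^{1-\delta}$. We deduce Theorem \ref{thm:main} from the following estimates, which sharpen \cite[Theorem 3]{GHM} in the same way.

\begin{theorem}\label{thm:moments}
Assume (H0)--(H4). There is a constant $K$ such that, for all small $\e$, all $t\ge0$ and every solution $z$ of \eqref{eq:z},
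\begin{align}
\mu(t)&\le K,\label{eq:mu-bound}\\
|v(t)-1|&\le K\big(\e+e^{-rt/(2\e^2)}\big),\label{eq:v-bound}\\
|M(t)-z(t)|&\le|M(0)-z(0)|+K\e.\label{eq:M-bound}
\end{align}
\end{theorem}

Three observations make the proof short.

First, $g_\e$ is at distance $\e\sqrt{2/\pi}$ from a Dirac mass. So \eqref{eq:W}, and a fortiori its version in \cite{GHM}, is a statement about the position and the width of $q_\e$, and does not see its shape. It follows from Theorem \ref{thm:moments} by the triangle inequality. This replaces Section 3 of \cite{GHM}, which uses Tanaka's contraction inequality, an interpolation between $W_1$ and $W_2$, and a duality estimate on the equation for $q_\e-g_\e$.

Second, every error term in the equations for $M$ and $v$ is $O(\e\mu)$, and the crude bound $\e\mu\le1$ is enough to start. It implies successively that $v$ is bounded, that $\mu$ is bounded, and that $M$ follows \eqref{eq:z}. We therefore do not have to postulate the three estimates of Theorem \ref{thm:moments} and recover them with a hierarchy of constants, nor to keep track of the intermediate moments.

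Third, $\rho_\e-\rho$ solves a damped linear equation with a source of order $\e$. This replaces the asymptotic study of an integral formula for $1/\rho_\e$.

\subsection{State of the art}

The limit of small variance in the infinitesimal model was first treated rigorously by a Hopf--Cole transformation and a perturbative analysis. Calvez, Garnier and Patout \cite{CGP} studied steady states and Patout \cite{P} studied the Cauchy problem. These works describe the Gaussian profile more finely than Theorem \ref{thm:main}, under different hypotheses. Raoul \cite{R1,R2} used the Wasserstein contraction of the reproduction operator in other scalings.

The closest work is \cite{GHM}, and we keep the basic ideas of its moment analysis. These are to follow the mean, the variance and one high moment, to discard the mortality term in the high moment because of its sign, and to use the damping rate $\eta$ in \eqref{eq:N}. Frouvelle and Taing \cite{FT} derived similar moment equations for the model without segregational variance. Our bound \eqref{eq:povzner} is an elementary inequality of Povzner type, a standard device of kinetic theory \cite{Po,GPV}. The first identity in \eqref{eq:id} is the covariance formula for selection \cite{Pr}.

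More recently, Duong, Spill and van Rensburg \cite{DSR} studied a predator--prey model in the same scaling. Hillairet and Mirrahimi \cite{HM} combined moments with Hermite expansions to construct steady states and to prove their stability for nearly Gaussian data. To our knowledge, \cite{GHM} contains the only earlier proof of its theorem. The argument below uses no result from any of these papers.

\subsection{Plan of the paper}

Theorem \ref{thm:moments} is proved in Section \ref{sec:moments}. The two parts of Theorem \ref{thm:main} follow in Sections \ref{sec:W} and \ref{sec:rho}.

The letter $C$ denotes constants that depend only on the data in the assumptions, and never on $\e$ or on the time interval. We always take $\e\le1$.

\section{Control of the mean, the variance and the tails; the proof of Theorem \ref{thm:moments}}\label{sec:moments}

Since $M(0)$ may be arbitrarily close to $\pm L$, we leave some room. By continuity, there is $\ell>L$ such that
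\begin{equation}\label{eq:ell}
m''\ge\frac{A_0}2\quad\text{and}\quad m\le r(1-2^{1-N})-\frac\eta2\qquad\text{on }[-\ell,\ell].
\end{equation}
In Sections \ref{sec:low} and \ref{sec:high} we work at a time at which
\begin{equation}\label{eq:A}
|M|\le\ell,\qquad \e\mu\le1 .
\end{equation}
Section \ref{sec:end} shows that \eqref{eq:A} never fails. We use freely that $\E Y=0$ and that, by H\"older's inequality,
\[
\E|Y|^j\le\mu^{j/N}\le\mu\qquad(0\le j\le N).
\]

Let $Y'$ be a copy of $Y$ and let $G$ be a centered Gaussian of variance $1/2$, with $Y,Y',G$ independent. Set
\[
Y_*=\frac{Y+Y'}2+G,\qquad S=m(X)-I .
\]
Then $M+\e Y_*$ has density $T_\e[q_\e]$, and $\E Y_*=\E S=0$. Testing \eqref{eq:q} against $x$ and against $((x-M)/\e)^j$, for $2\le j\le N$, gives
\begin{equation}\label{eq:id}
\begin{aligned}
\e\dot M&=-\E[SY],\\
\e^2\frac{d}{dt}\E Y^j&=r\big(\E Y_*^j-\E Y^j\big)-\E[SY^j]+j\,\E[SY]\,\E Y^{j-1}.
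\end{aligned}
\end{equation}
The last term comes from the motion of $M$.

\subsection{Time-evolution of the mean and of the variance}\label{sec:low}

By Taylor's formula, (H3) and $|M|\le\ell$,
\[
m(X)=m(M)+\e m'(M)Y+R,\qquad |R|\le C\e^2\big(1+|Y|^{p+2}\big).
\]
As $N\ge p+4$, we get $\E|RY^j|\le C\e^2\mu$ for $j=0,1,2$. Taking expectations in the expansion gives $I=m(M)+\E R$. By \eqref{eq:ell} and \eqref{eq:A}, it follows that for small $\e$
\begin{equation}\label{eq:I}
|I-m(M)|\le C\e,\qquad 0\le I\le r(1-2^{1-N})-\frac\eta4 .
\end{equation}
Moreover $S=\e m'(M)Y+R-\E R$, so that
\[
\E[SY]=\e m'(M)v+\E[RY],\qquad
\E[SY^2]=\e m'(M)\E Y^3+\E[RY^2]-v\,\E R .
\]
Both quantities are at most $C\e\mu$ in absolute value; for the last term, use $v\le\mu$ and $|\E R|\le C\e$. Since $\E Y_*^2=(v+1)/2$, the identities \eqref{eq:id} with $j=2$ yield
\begin{align}
\big|\dot M+v\,m'(M)\big|&\le C\e\mu,\label{eq:dM}\\
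\Big|\e^2\dot v+\frac r2(v-1)\Big|&\le C\e\mu.\label{eq:dv}
\end{align}

\subsection{Time-evolution of the moment of order $N$}\label{sec:high}

We first claim that
\begin{equation}\label{eq:povzner}
\E Y_*^N\le2^{1-N}\E Y^N+C(1+v)\mu^{1-1/N}.
\end{equation}
Expand $Y_*^N$ into monomials $Y^i(Y')^jG^k$ with $i+j+k=N$. The monomials $Y^N$ and $(Y')^N$ give the first term. If $k\ge1$, independence bounds the expectation of the monomial by $C\mu^{(i+j)/N}\le C\mu^{1-1/N}$. In the remaining cases $k=0$ and $i,j\ge1$, so
\[
|Y|^i|Y'|^j\le|Y|\,|Y'|^{N-1}+|Y'|\,|Y|^{N-1},
\]
and the right-hand side has expectation at most $2\sqrt v\,\mu^{1-1/N}$. This proves \eqref{eq:povzner}.

Now take $j=N$ in \eqref{eq:id}. Since $m\ge0$ and $N$ is even, $-\E[SY^N]\le I\,\E Y^N$. The last term of \eqref{eq:id} is at most $C\mu^{1-1/N}$, because $|\E[SY]|\le C\e\mu\le C$. By \eqref{eq:povzner} and \eqref{eq:I}, the coefficient of $\E Y^N=\mu-1$ is $I-r(1-2^{1-N})\le-\eta/4$. As $\mu\ge1$, we obtain
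\begin{equation}\label{eq:dmu}
\e^2\dot\mu\le-\frac\eta4\mu+C(1+v)\mu^{1-1/N}.
\end{equation}

\subsection{The proof of Theorem \ref{thm:moments}}\label{sec:end}

Recall that if $\tau\dot u+a(t)u=f$, with $\tau>0$ and $a(t)\ge a_0>0$, then by variation of constants
\begin{equation}\label{eq:duhamel}
|u(t)|\le e^{-a_0t/\tau}|u(0)|+\frac1\tau\int_0^te^{-a_0(t-s)/\tau}|f(s)|\,ds .
\end{equation}
By (H4), both inequalities in \eqref{eq:A} are strict at $t=0$ when $\e$ is small. Let $t_*\in(0,\infty]$ be the supremum of the times up to which \eqref{eq:A} holds. We argue on $[0,t_*)$.

\medskip
\noindent{\bf Step 1. The variance.} We have $v(0)\le\mu(0)\le1+C_1$. Hence \eqref{eq:dv} and \eqref{eq:duhamel} give
\begin{equation}\label{eq:v1}
|v(t)-1|\le Ce^{-rt/(2\e^2)}+C\e\sup_{[0,t]}\mu .
\end{equation}
In particular $v\le C$, since $\e\mu\le1$.

\medskip
\noindent{\bf Step 2. The tails.} Inequality \eqref{eq:dmu} now reads
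\[
\e^2\dot\mu\le\mu^{1-1/N}\Big(C-\frac\eta4\mu^{1/N}\Big).
\]
So $\mu\le\max\{1+C_1,(4C/\eta)^N\}$, which is \eqref{eq:mu-bound}. Inserting this into \eqref{eq:v1} gives \eqref{eq:v-bound}.

\medskip
\noindent{\bf Step 3. The mean.} Let $z$ solve \eqref{eq:z} and put $u=M-z$. Then
\[
\dot u+a(t)u=\dot M+m'(M),\qquad a(t)=\int_0^1m''(z+\theta u)\,d\theta\ge\frac{A_0}2,
\]
because $M$ and $z$ lie in $[-\ell,\ell]$. By \eqref{eq:dM}, \eqref{eq:mu-bound} and \eqref{eq:v-bound}, the source term is bounded by $C(\e+e^{-rt/(2\e^2)})$. Hence \eqref{eq:duhamel} gives $|u(t)|\le|u(0)|+C(\e+\e^2)$, which is \eqref{eq:M-bound}.

\medskip
Taking $z=\bar Z_\e$, we have shown that $|M|\le L+C\e$ and $\e\mu\le C\e$ on $[0,t_*)$. For small $\e$, these bounds are strictly better than \eqref{eq:A}. By continuity $t_*=\infty$, and Theorem \ref{thm:moments} is proved. \qed

\section{Distance to the Gaussian; the proof of Theorem \ref{thm:main}-(i)}\label{sec:W}

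Let $\xi$ be a standard Gaussian variable. Then $M+\e Y$ has density $q_\e$ and $\bar Z_\e+\e\xi$ has density $g_\e$. Since $\bar Z_\e(0)=M(0)$, Theorem \ref{thm:moments} gives, for all $t\ge0$,
\[
W_1(q_\e,g_\e)\le|M-\bar Z_\e|+\e\,\E|Y|+\e\,\E|\xi|\le C\e . \tag*{\qedsymbol}
\]

\section{The population size and the limit measure; the proof of Theorem \ref{thm:main}-(ii)}\label{sec:rho}

By (H5) and \eqref{eq:M-bound}, $|M-\bar Z|\le C\e$ for all times. Since \eqref{eq:A} always holds, so does \eqref{eq:I}, and therefore
\[
|I-m(\bar Z)|\le C\e,\qquad \frac\eta4\le r-I\le r .
\]
The second bound, (H6) and the logistic equation \eqref{eq:rho} keep $\kappa\rho_\e$ between $c:=\min\{\kappa\rho_m,\eta/4\}$ and $\max\{\kappa\rho_M,r\}$. Using $\kappa\rho=r-m(\bar Z)$, we rewrite \eqref{eq:rho} as
\[
\e^2\frac d{dt}(\rho_\e-\rho)+\kappa\rho_\e\,(\rho_\e-\rho)=\rho_\e\big(m(\bar Z)-I\big)-\e^2\dot\rho .
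\]
As $\dot\rho=m'(\bar Z)^2/\kappa$ is bounded, the right-hand side is at most $C\e$ in absolute value. So \eqref{eq:duhamel} gives \eqref{eq:size}. If $\beta<2$ and $t\ge\e^\beta$, then $e^{-ct/\e^2}\le e^{-c\e^{\beta-2}}\le\e$ for small $\e$, which gives the bound on $[\e^\beta,\infty)$.

Finally, let $\phi$ be $1$-Lipschitz with $|\phi(0)|\le1$. Since $\E|X-\bar Z|\le\e\,\E|Y|+|M-\bar Z|\le C\e$, we have
\begin{align*}
\Big|\int_\R\phi(x)\,n_\e(t,x)\,dx-\rho(t)\phi(\bar Z(t))\Big|
&\le\rho_\e\,\E|X-\bar Z|+(1+L)|\rho_\e-\rho|\\
&\le C\big(\e+e^{-ct/\e^2}\big).
\end{align*}
The last expression tends to $0$ uniformly in $\phi$ and in $t\ge t_0>0$. This proves the convergence of $n_\e$ and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
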